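\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conditionA}{A\kern-1mm}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\ve}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\cL}{\mathcal L}
\newcommand{\cJ}{\mathcal J}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!| #1|\!|\!|}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Averaging uniformly in the viscosity]{Averaging principle for stochastic Burgers equation and scalar conservation laws, uniformly in the viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
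We study a stochastic scalar conservation law with viscosity $\nu\in[0,1]$, fully coupled to a stochastic reaction--diffusion equation which runs on the time scale $\ve$. Our estimates are uniform in $\nu$ and hold for entropy solutions with shocks. In every dimension, the slow component converges in $L^1$ to the solution of the averaged equation with strong order $1/2$. For the Burgers equation, and for other uniformly convex fluxes in one dimension, we prove weak order $1$ and a central limit theorem with a measure-valued limit. Both orders are optimal, and the worst mean square error in $L^2$ has the exact size $\ve/(\nu+\sqrt\ve)$. The main tool is a bound on the second derivative of the averaged flow which does not depend on the viscosity.
\end{abstract}

\maketitle

\section{Introduction}

In models of fluids, climate and reacting media, the variables of interest are often coupled to others which evolve much faster. Resolving the fast variables is expensive, so one looks for a closed equation for the slow ones. The averaging principle provides it: freeze the slow variable, let the fast one reach equilibrium, and average the slow equation over that equilibrium. If $\ve$ is the ratio of the time scales, one expects a pathwise (strong) error of order $\sqrt\ve$, an error of order $\ve$ in expectations (the weak error), and Gaussian fluctuations on the scale $\sqrt\ve$.

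The principle was developed by Bogoliubov and Mitropolsky \cite{BM} for ordinary differential equations and by Khasminskii \cite{Kh} for diffusions. Cerrai and Freidlin \cite{CF} extended it to stochastic reaction--diffusion systems. For such systems, rates and normal deviations were obtained in \cite{B1,B2,Ce,RXY,WR}. Dong, Sun, Xiao and Zhai \cite{DSXZ} took up the Burgers equation, the simplest model with a nonlinearity of fluid type. They obtained a logarithmic strong rate and, when the slow equation has no noise, every weak order below $1$. Strong convergence was extended to locally monotone equations in \cite{LRSX}. Gao and Sun \cite{GS} then proved the optimal orders $1/2$ and $1$ for the Burgers equation with noise in both components, and left the central limit theorem for later work.

These results on the Burgers equation concern a fixed viscosity, and their proofs absorb the nonlinear term into the Laplacian. With viscosity $\nu$, such arguments give constants which are exponential in a power of $1/\nu$. They therefore say little about Burgers turbulence \cite{Bo,EKMS}, where $\nu$ is small or zero and the solution is dominated by shocks. We know of no earlier averaging rate in that regime. The central limit theorems known to us for inviscid stochastic conservation laws, such as \cite{WZ}, concern small noise around a constant state, so that the limiting solution has no shock.

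In this paper we remove the dependence on the viscosity. On the torus $\TT=\RR^d/\mathbb Z^d$, for $\ve\in(0,1]$ and $\nu\in[0,1]$, consider
\begin{equation}\label{sys}
\left\{\begin{aligned}
dX_t&=[\nu\Delta X_t-\dv a(X_t)+f(X_t,Y_t)]\,dt+dW^1_t,& X_0&=x,\\
dY_t&=\ve^{-1}[\Delta Y_t+g(X_t,Y_t)]\,dt+\ve^{-1/2}dW^2_t,& Y_0&=y.
\end{aligned}\right.
\end{equation}
The Burgers equation is the case $d=1$, $a(u)=u^2/2$. The averaged equation is
\begin{equation}\label{av}
d\bar X_t=[\nu\Delta\bar X_t-\dv a(\bar X_t)+\bar f(\bar X_t)]\,dt+dW^1_t,\qquad \bar X_0=x,
\end{equation}
where $\bar f(x)=\int f(x,y)\mu^x(dy)$ and $\mu^x$ is the invariant measure of the frozen equation
\begin{equation}\label{fr}
dY^{x,y}_t=[\Delta Y^{x,y}_t+g(x,Y^{x,y}_t)]\,dt+dW^2_t,\qquad Y^{x,y}_0=y.
\end{equation}
Under the conditions of Section 2, and with constants independent of $\nu$, we prove the following.
\begin{itemize}
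\item In every dimension, and without convexity of $a$,
$\EE\sup_{t\le T}\|X_t-\bar X_t\|_{L^1}^q\le C\ve^{q/2}$.
If $d=1$, then also $\EE\|X_t-\bar X_t\|_{L^2}^2\le C\ve/(\nu+\sqrt\ve)$.
\item If $d=1$ and $a$ is uniformly convex, then $|\EE\phi(X_T)-\EE\phi(\bar X_T)|\le C\ve$ for regular observables $\phi$.
\item In the same case, $(X-\bar X)/\sqrt\ve$ converges in law to a measure-valued process, which is Gaussian given $W^1$. The viscosity may tend to zero with $\ve$, and the limit does not depend on how fast it does so.
\end{itemize}
All these bounds are attained for the Burgers equation. The fast component displaces a shock of width $\nu$ by a distance of order $\sqrt\ve$, and this explains the crossover in $L^2$. In particular, the estimates of \cite{GS}, which use the $L^2$ norm and smooth test functions on $L^2$, have no analogue uniform in $\nu$: in that formulation neither order can exceed $1/4$.

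For the strong estimate we add to $X$ the solution of a Poisson equation, as in \cite{B2,GS,PV,RXY}. We control this corrector in $L^1$ and $BV$, where the drift of the slow equation stays bounded as $\nu\to0$. We then apply It\^o's formula to a smoothed absolute value, as in the continuous dependence estimates of \cite{CDK}.

The weak estimate and the central limit theorem need two derivatives of the flow of \eqref{av}, and this is the main difficulty. The first variation $w$ has size $1/\nu$ in a shock layer. The second variation is driven by $w^2$, whose integral diverges as $\nu\to0$. We show that it is nevertheless bounded when tested against a Lipschitz function (Proposition \ref{hess}). The point is that the coefficient of $w^2$ is also the coefficient of $\pa_\xi\bar X$ in the equation for the gradient of the adjoint state. This lets us integrate by parts against the density $w^2/m$, where $m$ is essentially a constant minus $\pa_\xi\bar X$. That density has bounded mass.

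Several ingredients of this argument are classical. The Lipschitz bound for the adjoint state comes from Oleinik's inequality, as in Tadmor \cite{Ta}. Testing twice differentiated equations against an adjoint state is the method of Evans \cite{Ev}. The identity for $w^2/m$ is a case of the general relative entropy identity \cite{MMP}. First derivatives of entropy solutions were studied in \cite{BJ,BG,Ul}.

Section 2 contains the assumptions and the main results. Section 3 proves the strong convergence, and Section 4 the weak convergence and the normal deviations. Section 5 proves optimality, and the Appendix contains a smoothing estimate.

Throughout, $C$ denotes a constant independent of $\ve$ and $\nu$. The letter $\Gamma$ denotes a nonnegative random variable, possibly depending on time, each of whose moments is bounded uniformly in $\ve$, $\nu$ and time. Both may change from line to line. Products of such variables are of the same type, and so is $\int_0^T\Gamma k(t)\,dt$ for a fixed $k\ge0$ in $L^1(0,T)$.

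\section{Notations and main results}

Let $E=C(\TT)$. The norm of $L^r(\TT)$ is $\|\cdot\|_r$, and $\ip{h,k}=\int_\TT hk\,d\xi$. When $d=1$ we write $\pa=\pa_\xi$. Set
\[
|x|_{BV}=\|x\|_\infty+\mathrm{TV}(x),\qquad
[x]=\|x\|_\infty+\inf\{K:\pa x\le K\text{ in distributions}\}\quad(d=1).
\]
The condition $[x]<\infty$ allows downward jumps, and $|x|_{BV}\le2[x]$. We fix $T>0$ and $y\in C^\infty(\TT)$ in \eqref{sys}.

\begin{conditionA}
The coefficients act pointwise: $f(x,y)(\xi)=f(\xi,x(\xi),y(\xi))$, and likewise for $g$. The functions $f,g\in C^\infty(\TT\times\RR^2)$ have bounded derivatives of every order $\ge1$. The flux $a\in C^\infty(\RR;\RR^d)$ has bounded derivatives of every order $\ge2$.
\end{conditionA}

We write $f_x,f_y,f_{xx},\dots$ for derivatives in the last two arguments. The next condition makes the fast equation dissipative.

\begin{conditionA}
There is $\gamma>0$ such that $g_y\le-\gamma$.
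\end{conditionA}

\begin{conditionA}
For $i=1,2$, $W^i=\sum_k\sigma_{i,k}\beta^{i,k}$, where the $\beta^{i,k}$ are independent Brownian motions and $\sum_k\|\sigma_{i,k}\|_{H^j}^2<\infty$ for every $j$.
\end{conditionA}

Either noise may be degenerate or zero. The last condition is not used for the strong convergence.

\begin{conditionA}
$d=1$ and $a''\ge c_0>0$.
\end{conditionA}

Solutions are understood pathwise. The function $V=X-W^1$ is bounded, belongs to $C([0,T];L^1)$, and solves
\[
\pa_tV+\dv a(V+W^1)=\nu\Delta(V+W^1)+f(X,Y),
\]
in the mild sense if $\nu>0$ and in Kruzhkov's entropy sense if $\nu=0$. The process $Y$ is a mild solution, and \eqref{av} is interpreted in the same way. For $|x|_{BV}<\infty$ these solutions exist and are unique (Lemma \ref{stab}). We write $X^{\ve,\nu}$ and $\bar X^\nu$ when the parameters matter. The pathwise solution map of \eqref{av} from time $s$ to time $t$ is $S_{s,t}=S^\nu_{s,t}$.

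\begin{theorem}[Strong convergence]\label{T1}
Assume A1--A3, and let $R>0$, $q\ge1$. There is $C$ such that, for all $\ve\in(0,1]$, $\nu\in[0,1]$ and $|x|_{BV}\le R$,
\begin{equation}\label{S1}
\EE\sup_{t\le T}\|X_t-\bar X_t\|_1^q\le C\ve^{q/2}.
\end{equation}
If $d=1$, then also
\begin{equation}\label{S2}
\sup_{t\le T}\EE\|X_t-\bar X_t\|_2^2\le\frac{C\ve}{\nu+\sqrt\ve}.
\end{equation}
\end{theorem}

For the weak error we consider observables
\[
J(u)=\phi(u_T)+\int_0^T\!\!\int_\TT\Psi(u_t(\xi))\,d\xi\,dt,
\]
where $\phi\in C^2(L^1)$ and $\Psi\in C^2(\RR)$ satisfy, for all $u,h,k\in L^1$,
\begin{equation}\label{obs}
\|D\phi(u)\|_{W^{1,\infty}}\le1,\qquad |D^2\phi(u)(h,k)|\le\|h\|_1\|k\|_1,\qquad |\Psi'(0)|+\|\Psi''\|_\infty\le1.
\end{equation}
Up to a constant factor, this includes the time-integrated energy, and every $C^2$ function of finitely many Fourier modes with bounded first and second derivatives.

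\begin{theorem}[Weak convergence]\label{T2}
Assume A1--A4, and let $R>0$, $q\ge1$. There is $C$ such that, for all $\ve\in(0,1]$, $\nu\in[0,1]$, $[x]\le R$ and all $J$ as above,
\[
\big\|\EE[J(X)\mid W^1]-J(\bar X)\big\|_{L^q(\Omega)}\le C\ve.
\]
In particular $|\EE J(X)-\EE J(\bar X)|\le C\ve$.
\end{theorem}

Two objects describe the fluctuations. The first is the Green--Kubo form
\[
\mathcal Q_x(\psi)=2\int_0^\infty\mathrm{Cov}\big(\ip{f(x,Y^x_0),\psi},\ip{f(x,Y^x_t),\psi}\big)\,dt,
\]
where $Y^x$ is a stationary solution of \eqref{fr}. The second is the response of the averaged flow. Lemma \ref{grad} shows that for $\nu\in[0,1]$, $[x]<\infty$ and smooth $\psi$, there is a unique Lipschitz function $p^\nu_{s,t}(x,\psi)$ such that
\begin{equation}\label{resp}
\ip{p^\nu_{s,t}(x,\psi),h}=\frac d{d\tau}\Big|_{\tau=0}\ip{S^\nu_{s,t}(x+\tau h),\psi},\qquad h\in C^\infty(\TT).
\end{equation}

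\begin{theorem}[Normal deviations]\label{T3}
Assume A1--A4. Let $[x]<\infty$, $\alpha>1/2$, and let $\nu_\ve\to\nu$ in $[0,1]$ as $\ve\to0$. Put $\rho^\ve=\ve^{-1/2}(X^{\ve,\nu_\ve}-\bar X^{\nu_\ve})$. Then $(W^1,\rho^\ve)$ converges in law in $C([0,T];E\times H^{-\alpha})$ to a pair $(W^1,\rho)$. The process $\rho$ takes values in the finite signed measures. Given $W^1$, it is centered Gaussian, and for finitely many times $t_j$ and smooth functions $\psi_j$,
\begin{equation}\label{var}
\mathrm{Var}\Big(\sum_j\ip{\rho_{t_j},\psi_j}\,\Big|\,W^1\Big)
=\int_0^T\mathcal Q_{\bar X^\nu_s}\Big(\sum_j1_{\{s\le t_j\}}\,p^\nu_{s,t_j}(\bar X^\nu_s,\psi_j)\Big)ds.
\end{equation}
\end{theorem}

\begin{proposition}[Optimality]\label{opt}
Let $d=1$, $a(u)=u^2/2$, $f(x,y)=y$, $g(x,y)=-y$, $W^1=0$ and $Y_0=0$. Let $W^2=\beta$ be a real Brownian motion, constant in space. There are initial values $x^\nu$ with $[x^\nu]\le2$, and $c>0$, such that for all $\ve\in(0,1]$ and $\nu\in[0,1]$,
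\[
\EE\|X_T-\bar X_T\|_1\ge c\sqrt\ve,\qquad
\EE\|X_T-\bar X_T\|_2^2\ge\frac{c\,\ve}{\nu+\sqrt\ve},\qquad
\EE\ip{X_T-\bar X_T,\sin2\pi\xi}\ge c\,\ve.
\]
If $\nu=0$ and $\psi_\alpha=\sum_{n\ge1}n^{-1-\alpha}\sin2\pi n\xi$ with $-1/2<\alpha<1$, then
\[
\EE\ip{X_T-\bar X_T,\psi_\alpha}\ge c\,\ve^{(1+\alpha)/2}.
\]
Moreover, for $\nu=0$ the limit $\rho_T$ almost surely has an atom.
\end{proposition}

\begin{remark}
The function $\psi_\alpha$ belongs to $L^2$, and to $C^\alpha$ if $\alpha>0$. So the Lipschitz condition on $D\phi$ in \eqref{obs} cannot be replaced by a H\"older condition. Also, no weak order above $1/4$ holds uniformly in $\nu$ for all bounded linear functionals on $L^2$.
\end{remark}

\begin{remark}
We use periodic boundary conditions, pointwise coefficients and spatially smooth noise. The papers \cite{DSXZ,GS} use Dirichlet conditions and allow nonlocal coefficients and rougher noise, so our theorems do not contain theirs at $\nu=1$. We do not claim that the constants are uniform in $T$.
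\end{remark}

\section{Proof of Theorem \ref{T1}}

We first construct the corrector. Next we prove a priori estimates with the right dependence on $\nu$. We then split the oscillating term into a martingale and a remainder, and compare the corrected slow component with $\bar X$. Conditions A1--A3 are in force.

\subsection{The frozen equation and the corrector}

Let $\kappa(t)=C(1+t^{-1/2})e^{-\gamma t/2}$. Suppose that $-\|g_y\|_\infty\le c(t,\xi)\le-\gamma$, and let $U(t,s)$ be the evolution family of $\Delta+c$. The maximum principle, followed by Duhamel's formula around $\Delta-\gamma$, gives
\begin{equation}\label{U}
|U(t,s)h|\le e^{(t-s)(\Delta-\gamma)}|h|,\qquad \|U(t,s)h\|_{C^1}\le\kappa(t-s)\|h\|_\infty.
\end{equation}
The adjoint $U(t,s)^*$ satisfies the same bounds.

Let $Y$ solve \eqref{fr}, where for the moment $x$ may depend on time. Let $dO=(\Delta-\gamma)O\,dt+dW^2$, $O_0=y$. For some $c$ as above, $\pa_t(Y-O)=(\Delta+c)(Y-O)+g(x,O)+\gamma O$. Hence
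\begin{equation}\label{YO}
\|Y_t-O_t\|_{C^1}\le\int_0^t\kappa(t-s)(1+\|x_s\|_\infty+\|O_s\|_\infty)\,ds.
\end{equation}
For fixed $x$, put $L=L(x,y)=1+\|x\|_\infty+\|y\|_\infty$. Then for all $t>0$,
\begin{equation}\label{Ymom}
\|Y_t^{x,y}\|_\infty\le\Gamma L,\qquad
\|Y_t^{x,y}\|_{C^1}\le\Gamma\big(L+t^{-1/2}\|y\|_\infty\big).
\end{equation}
Also $Y_t^{x,y}-Y_t^{x,z}=U(t,0)(y-z)$ for some $c$ as above. This contraction and \eqref{Ymom} give a unique invariant measure $\mu^x$ on $E$, to which the law of $Y_t^{x,y}$ converges with all moments.

For a smooth map $F:E^2\to E$, let $|D^nF(x,y)|$ be the least constant $N$ such that
\[
\|D^nF(x,y)(h_1,\dots,h_n)\|_r\le N\prod_i\|h_i\|_{r_i}
\quad\text{whenever } r,r_i\in[1,\infty],\ \frac1r=\sum_i\frac1{r_i}.
\]
We use the same notation for partial derivatives. Call $F$ \emph{admissible} if $|D^nF|$ is bounded for each $n\ge1$. By H\"older's inequality, $f$ and $g$ are admissible. These norms are compatible with the chain rule: to a block $I$ of directions one assigns the exponent $r_I$ given by $1/r_I=\sum_{i\in I}1/r_i$.

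\begin{lemma}\label{cor}
Let $F$ be admissible, and set
\[
F^t(x,y)=\EE F(x,Y_t^{x,y}),\qquad \bar F(x)=\int F(x,y)\mu^x(dy),\qquad \Phi=\int_0^\infty(F^t-\bar F)\,dt.
\]
Then $F^t\to\bar F$ with all derivatives, $\bar F$ is admissible, and $\Phi:E^2\to E$ is smooth, with
\begin{equation}\label{Phi}
\|\Phi\|_\infty+|D^n\Phi|\le C_nL,\qquad |D^{n-1}D_y\Phi|\le C_n\qquad(n\ge1).
\end{equation}
For smooth $x,y$,
\begin{equation}\label{poi}
D_y\Phi\,[\Delta y+g(x,y)]+\tfrac12\sum_kD_y^2\Phi(\sigma_{2,k},\sigma_{2,k})=\bar F(x)-F(x,y).
\end{equation}
If $F=f$ and $x\in C^1$, then almost everywhere on $\TT$,
\begin{equation}\label{gradPhi}
|\nabla\bar f(x)|\le C(|\nabla x|+1+\|x\|_\infty),\qquad |\nabla\Phi(x,y)|\le CL^2(1+|\nabla x|).
\end{equation}
\end{lemma}

\begin{proof}
The map $(x,y)\mapsto Y_t=Y^{x,y}_t$ is pathwise smooth. Each of its derivatives solves a linear equation with generator $\Delta+g_y$. The source is a sum of bounded functions multiplied by $x$-directions and by derivatives of $Y$ of lower order, and each direction occurs once in each product. The initial value is zero, except for $D_yY$. Induction with \eqref{U} gives the deterministic bounds
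\[
|D^nY_t|\le C_n,\qquad |D^{n-1}D_yY_t|\le C_ne^{-\gamma t/2}.
\]
By the chain rule, $F^t$ satisfies the same bounds.

The Markov property gives
\begin{equation}\label{markov}
F^t(x,y)-F^{t+s}(x,y)=\EE[F^t(x,y)-F^t(x,Y^{x,y}_s)].
\end{equation}
Differentiate this $n\ge0$ times. Every term which contains a $y$-derivative of $F^t$ is $O(e^{-\gamma t/2})$. The remaining term is $\EE[D_x^nF^t(x,y)-D_x^nF^t(x,Y_s)]$, and its norm is at most $C_ne^{-\gamma t/2}\EE\|y-Y_s\|_\infty$. So \eqref{markov} and its derivatives are $O(Le^{-\gamma t/2})$, uniformly in $s$. This proves the first assertions and \eqref{Phi}.

Next, $\EE\Phi(x,Y_s)-\Phi(x,y)=-\int_0^s(F^t-\bar F)\,dt$. Apply It\^o's formula to the left side, divide by $s$, and let $s\to0$. This gives \eqref{poi}.

The first bound in \eqref{gradPhi} holds for $f^t(x,0)$ by \eqref{Ymom}, and it passes to the limit. For the second, put $\delta=Y_t^{x,y}-Y_t^{x,z}$. Then
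\[
|\nabla(f(x,Y_t^{x,y})-f(x,Y_t^{x,z}))|\le C\|\nabla\delta\|_\infty+C\|\delta\|_\infty(1+|\nabla x|+|\nabla Y_t^{x,y}|).
\]
By \eqref{U} and \eqref{Ymom}, the gradient of \eqref{markov} is therefore at most $C\kappa(t)L^2(1+|\nabla x|)$. Let $s\to\infty$ and integrate in $t$.
\end{proof}

In particular, $\bar f$ is Lipschitz in every $L^r$. We shall also use a qualitative fact. Repeated differentiation in $\xi$ again gives linear equations with generator $\Delta+g_y$, whose sources are polynomials in quantities already estimated. So $\bar f(x)$, $D\bar f(x)h$, $D\bar f(x)^*h$ and $D^2\bar f(x)(h,h)$ are bounded in $C^j$ when $x$ and $h$ are. For $\nu>0$ and smooth data, the usual parabolic bootstrap then shows that the solutions of \eqref{sys}, of \eqref{av}, and of the linearized and adjoint equations below are smooth in $\xi$. This justifies the computations that follow. No quantitative bound from the bootstrap is used.

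\subsection{A priori estimates}

Let $dO^\ve=\ve^{-1}(\Delta-\gamma)O^\ve dt+\ve^{-1/2}dW^2$, $O^\ve_0=y$, and set
\[
\Lambda_0=1+\sup_{t\le T}\|W^1_t\|_{C^3},\qquad \Lambda=\Lambda_0+\|O^\ve\|_{L^4(0,T;C^1)}.
\]
These norms of Gaussian processes have expectations bounded uniformly in $\ve$. By Fernique's theorem, $e^{C\Lambda}\le\Gamma$ for every $C$. The powers of $\nu$ in the next lemma are those known from Burgers turbulence \cite{Bo}.

\begin{lemma}\label{apr}
Let $\nu>0$, let $x$ be smooth with $|x|_{BV}\le R$, and let $u$ be $X$ or $\bar X$. For $t\le T$,
\begin{gather}
\|u_t\|_\infty+\|\nabla u_t\|_1+\nu t^{1/2}\big(\|\nabla u_t\|_\infty+\|\nabla^2u_t\|_1\big)\le e^{C\Lambda},\label{ap1}\\
\|Y_t\|_\infty\le\Gamma,\qquad \sup_{s\le T}\|Y_s\|_\infty\le\ve^{-1/4}\Gamma.\label{ap2}
\end{gather}
Under A4 we also have, with $C$ independent of $R$,
\begin{equation}\label{osl}
[u_t]\le C(\Lambda+[x]).
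\end{equation}
For the averaged equation, started at any time, $\Lambda$ can be replaced by $\Lambda_0$.
\end{lemma}

\begin{proof}
Write $W=W^1$ and $V=u-W$. Let $F_t$ be the source, that is, $f(X_t,Y_t)$ or $\bar f(\bar X_t)$. There is a scalar function $\ell$ such that
\begin{equation}\label{ell}
|F_t|\le\ell_t,\qquad |\nabla F_t|\le C|\nabla u_t|+\ell_t,\qquad
\|\ell\|_{L^i(0,t)}\le C\big(\Lambda+\|u\|_{L^i(0,t;L^\infty)}\big)\quad(i=1,4).
\end{equation}
For $X$, take $\ell_t=C(1+\|X_t\|_\infty+\|Y_t\|_{C^1})$, and use \eqref{YO} on the time scale $\ve$ with Young's convolution inequality. For $\bar X$, take $\ell_t=C(1+\|\bar X_t\|_\infty)$ and use \eqref{gradPhi}; in this case $O^\ve$ plays no role. We have
\begin{gather}
\pa_tV-\nu\Delta V+a'(u)\cdot\nabla V=\nu\Delta W-a'(u)\cdot\nabla W+F,\label{V}\\
(\pa_t-\nu\Delta)\pa_jV+\dv(a'(u)\pa_jV)=\nu\Delta\pa_jW-\dv(a'(u)\pa_jW)+\pa_jF.\label{dV}
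\end{gather}
The right side of \eqref{V} is bounded by $C\Lambda(1+\|u\|_\infty)+\ell$. The maximum principle, \eqref{ell} and Gronwall's inequality give $\|u_t\|_\infty\le e^{C\Lambda}$. In particular the local smooth solution is global. The right side of \eqref{dV} is bounded by $C\Lambda(|\nabla u|+1+\|u\|_\infty)+\ell$, and the left side generates contractions of $L^1$. Hence $\|\nabla u_t\|_1\le e^{C\Lambda}$.

Apply Lemma \ref{smooth} to \eqref{V}, with $r=\infty$, $h=0$ and $k$ the right side. This gives $\nu t^{1/2}\|\nabla u_t\|_\infty\le e^{C\Lambda}$. Apply it next to \eqref{dV}, with $r=1$, $h=-(a''(u)\cdot\nabla u)\pa_jV$ and $k$ the right side. This completes \eqref{ap1}.

By \eqref{YO}, it suffices to prove \eqref{ap2} for $O^\ve$. The first bound is clear. For the second, dividing $[0,T]$ into intervals of length $\ve$ gives $\EE\sup_t\|O^\ve_t\|_\infty^q\le C_q/\ve$, and we take $q\ge4$.

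Now assume A4. Put $A_t=|\int V_t\,d\xi|$ and $B_t=\max\pa V_t\ge0$. Periodicity gives $\|u\|_\infty\le A+B+\Lambda$. We have
\[
(\pa_t+a'(u)\pa-\nu\pa^2)\pa V=-a''(u)(\pa u)^2-a'(u)\pa^2W+\nu\pa^3W+\pa F.
\]
At a maximum point of $\pa V$, $|\pa u-B|\le\Lambda$. So the right side is at most $\ell$ at that point whenever $B\ge C_1(\Lambda+A)$, with $C_1$ large. Consequently
\[
B_t\le B_0+C_1\big(\Lambda+\sup_{s\le t}A_s\big)+\int_0^t\ell_s\,ds,\qquad A_t\le A_0+\int_0^t\ell_s\,ds.
\]
Since $\int_0^t\ell\le C\Lambda+C\int_0^t(A+B)$, Gronwall's inequality proves \eqref{osl}.
\end{proof}

\begin{lemma}\label{stab}
For $\nu\in[0,1]$ and $|x|_{BV}<\infty$, equations \eqref{sys} and \eqref{av} have unique solutions. Suppose that $\nu_n\in(0,1]$, $\nu_n\to\nu$, and that smooth functions $x_n$ converge to $x$ in $L^1$ with $\sup_n|x_n|_{BV}<\infty$. Then, for fixed $\ve$, the corresponding $X^n$ and $\bar X^n$ converge pathwise to $X$ and $\bar X$ in $C([0,T];L^1)$.
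\end{lemma}

\begin{proof}
We use the standard $L^1$ estimate. Two bounded solutions of the equation for $V$, with the same $\nu$ and $W^1$ and with bounded sources $F,F'$, satisfy
\[
\|V_t-V_t'\|_1\le\|V_0-V_0'\|_1+\int_0^t\|F_s-F_s'\|_1\,ds.
\]
For $\nu=0$ this is Kruzhkov's estimate \cite{Kr}; see \cite{Ki} for additive noise. By \eqref{U}, $\|Y_t-Y_t'\|_1\le C\sup_{s\le t}\|X_s-X_s'\|_1$. Since $\bar f$ is Lipschitz in $L^1$, uniqueness for both equations follows from Gronwall's inequality.

By Lemma \ref{apr}, $V^n$ is pathwise bounded in $L^\infty(0,T;BV\cap L^\infty)$, and $\pa_tV^n$ is bounded in $L^4(0,T;H^{-2})$. So $V^n$ is relatively compact in $C([0,T];L^1)$. Along a convergent subsequence the sources converge in $L^1$. The limit is a mild solution if $\nu>0$, and a vanishing viscosity limit, hence an entropy solution, if $\nu=0$. By uniqueness the whole sequence converges.
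\end{proof}

Mollification increases neither $|x|_{BV}$ nor $[x]$. By Lemma \ref{stab} and \eqref{ap1}, it suffices to prove Theorems \ref{T1} and \ref{T2} for $\nu>0$ and smooth $x$. We assume this until Subsection \ref{ssclt}.

\subsection{Decomposition of the oscillating term}

\begin{lemma}\label{dec}
Let $F$ and $\Phi$ be as in Lemma \ref{cor}, and evaluate $\Phi$ and its derivatives at $(X_t,Y_t)$. Then
\begin{equation}\label{N}
\int_0^t\big(F(X_s,Y_s)-\bar F(X_s)\big)ds=\sqrt\ve M_t+\ve Z_t+\ve\int_0^tb_s\,ds,
\end{equation}
where
\[
M_t=\int_0^tD_y\Phi\,dW^2,\qquad Z_t=\Phi_0-\Phi_t+\int_0^tD_x\Phi\,dW^1,\qquad \|b_t\|_1\le\Gamma t^{-1/2}.
\]
Moreover,
\begin{gather}
\sum_k\|D_y\Phi\,\sigma_{2,k}\|_\infty^2\le C,\qquad \sum_k\|D_x\Phi\,\sigma_{1,k}\|_\infty^2\le\Gamma,\label{qv}\\
\|\Phi_t\|_\infty+\|Z_t\|_2\le\Gamma,\qquad \sup_{t\le T}\big(\|\Phi_t\|_\infty+\|Z_t\|_2\big)\le\ve^{-1/4}\Gamma.\label{Z}
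\end{gather}
If $F=f$, then $\|\nabla\Phi_t\|_1\le\Gamma$ and $\nu\|\nabla\Phi_t\|_2^2\le\Gamma t^{-1/2}$.
\end{lemma}

\begin{proof}
The pair $(X,Y)$ is a semimartingale in $H^j\times H^j$, where $j>d/2$. It\^o's formula for $\Phi_t$ and \eqref{poi} give \eqref{N}, with
\[
b_t=D_x\Phi\,[\nu\Delta X_t-\dv a(X_t)+f(X_t,Y_t)]+\tfrac12\sum_kD_x^2\Phi(\sigma_{1,k},\sigma_{1,k}).
\]
By Lemma \ref{apr}, the expression in square brackets has $L^1$ norm at most $\Gamma t^{-1/2}$. The bounds on $b$, \eqref{qv} and \eqref{Z} now follow from \eqref{Phi}, \eqref{ap2} and the Burkholder--Davis--Gundy inequality in $L^2$. The last assertion follows from \eqref{gradPhi}, \eqref{ap1} and $\|\nabla X\|_2^2\le\|\nabla X\|_1\|\nabla X\|_\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

Take $F=f$ and put $w_t=X_t-\bar X_t+\ve\Phi_t$. By Lemma \ref{dec},
\begin{equation}\label{w}
\begin{split}
dw={}&\big[\nu\Delta(w-\ve\Phi)-\dv(a(X)-a(\bar X))+\bar f(X)-\bar f(\bar X)+\ve b\big]dt\\
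&+\sqrt\ve D_y\Phi\,dW^2+\ve D_x\Phi\,dW^1.
\end{split}
\end{equation}
Let $\eta(s)=\sqrt{s^2+\ve}$. Then $|\eta'|\le1$, $0<\eta''\le\ve^{-1/2}$ and $\int_0^\infty s\eta''(s)\,ds=\sqrt\ve$. We apply It\^o's formula to $\eta(w_t(\xi))$, integrate over $\TT$, and estimate each term.

The viscous term is
\[
-\nu\int\eta''(w)\nabla w\cdot(\nabla w-\ve\nabla\Phi)\le\tfrac14\ve^{3/2}\nu\|\nabla\Phi\|_2^2\le\ve^{3/2}\Gamma t^{-1/2}.
\]
For the flux term, write
\[
a(X)-a(\bar X)=[a(\bar X+w)-a(\bar X)]-[a(X+\ve\Phi)-a(X)].
\]
The divergence of the second bracket is $(a'(X+\ve\Phi)-a'(X))\cdot\nabla X+\ve a'(X+\ve\Phi)\cdot\nabla\Phi$. Its $L^1$ norm is at most $\ve\Gamma$. For the first bracket, put $Q(w,v)=\int_0^w\eta''(s)(a(v+s)-a(v))\,ds$, so that $|\pa_vQ|\le\|a''\|_\infty\sqrt\ve$. Since $\int\dv Q(w,\bar X)=0$,
\[
\int\eta''(w)\nabla w\cdot[a(\bar X+w)-a(\bar X)]=-\int\pa_vQ(w,\bar X)\cdot\nabla\bar X\le\sqrt\ve\,\Gamma.
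\]
The other drift terms contribute at most $C\|w\|_1+\ve\Gamma t^{-1/2}$. By \eqref{qv}, the It\^o correction is at most $\sqrt\ve\,\Gamma$, and so is the supremum of the martingale term. As $|w|\le\eta(w)$ and $\int\eta(w_0)\le C\sqrt\ve$, we obtain
\[
\|w_t\|_1\le\sqrt\ve\,\Gamma+C\int_0^t\|w_s\|_1\,ds,
\]
where $\Gamma$ does not depend on $t$. Gronwall's inequality and \eqref{Z} give
\begin{equation}\label{L1}
\sup_{t\le T}\big(\|w_t\|_1+\|X_t-\bar X_t\|_1\big)\le\sqrt\ve\,\Gamma.
\end{equation}
This proves \eqref{S1}. With \eqref{ap1}, it also gives $\EE\|X_t-\bar X_t\|_2^2\le C\sqrt\ve$.

To prove \eqref{S2}, it remains to obtain the bound $C\ve/\nu$ for $d=1$. We have $\|w\|_\infty\le\Gamma$ and $\|a(X)-a(\bar X)\|_2\le\Gamma(\|w\|_2+\ve)$. By \eqref{w} and Young's inequality, the drift of $\|w\|_2^2$ is at most
\[
-\nu\|\pa w\|_2^2+\Gamma\nu^{-1}\|w\|_2^2+\Gamma(\ve t^{-1/2}+\ve^2\nu^{-1}).
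\]
Splitting the Fourier series gives $\|w\|_2^2\le\theta^2\|\pa w\|_2^2+C\theta^{-1}\|w\|_1^2$ for $\theta\in(0,1]$. Take $\theta=\nu(1+\Gamma)^{-1/2}$, with the $\Gamma$ of the last display. With a new $\Gamma$, the drift is then at most
\[
-\nu^{-1}\|w\|_2^2+\Gamma\big(\nu^{-2}\|w\|_1^2+\ve t^{-1/2}+\ve^2\nu^{-1}\big).
\]
By \eqref{L1},
\[
\frac d{dt}\EE\|w\|_2^2\le-\nu^{-1}\EE\|w\|_2^2+C\ve(\nu^{-2}+t^{-1/2}).
\]
Hence $\EE\|w_t\|_2^2\le C\ve/\nu$, and \eqref{S2} follows. \qed

\section{Proofs of Theorems \ref{T2} and \ref{T3}}

Conditions A1--A4 are in force. We first isolate the local part of $D^2\bar f$, and use it to bound the second derivative of the averaged flow. This bound gives an expansion of $J(X)-J(\bar X)$ as $\sqrt\ve$ times a martingale, plus a remainder of order $\ve$. Both theorems follow from that expansion.

\subsection{Properties of $\bar f$}

The essential point of the next lemma is that the same function $G$ appears in \eqref{G2} and \eqref{G3}.

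\begin{lemma}\label{struct}
Let $x$ and $p$ be smooth. There is a function $G$ with $\|G\|_\infty\le C\|p\|_\infty$ such that, for all $h\in E$,
\begin{gather}
|D\bar f(x)h|\le C(|h|+\|h\|_1),\label{G1}\\
|\ip{p,D^2\bar f(x)(h,h)}-\ip{G,h^2}|\le C\|p\|_\infty\|h\|_1^2,\label{G2}\\
|\pa(D\bar f(x)^*p)-G\,\pa x|\le C|\pa p|+C(1+\|x\|_\infty)\|p\|_\infty\quad\text{a.e.}\label{G3}
\end{gather}
\end{lemma}

\begin{proof}
We first treat $f^t(\cdot,0)$ in place of $\bar f$. Let $Y_s=Y_s^{x,0}$, and let $U$ be the evolution family of $\Delta+g_y(x,Y_s)$. Below, derivatives of $f$ are evaluated at $(x,Y_t)$, and derivatives of $g$ at $x$ and the value of $Y$ at the integration time. Put
\[
\zeta_s=D_xY_s\,h=\int_0^sU(s,\tau)[g_xh]\,d\tau,\qquad \pi_s=U(t,s)^*[f_yp].
\]
The kernel of $(\gamma-\pa^2)^{-1}$ is bounded. So \eqref{U} gives
\[
\|\zeta_s\|_\infty\le C\|h\|_1,\qquad \|\pi_s\|_{C^1}\le C\kappa(t-s)\|p\|_\infty.
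\]
Since $D_xf^th=\EE[f_xh+f_y\zeta_t]$, we get \eqref{G1}. Duhamel's formula also gives
\begin{align*}
(D_xf^t)^*p&=\EE\Big[f_xp+\int_0^tg_x\pi_s\,ds\Big],\\
\ip{p,D_x^2f^t(h,h)}&=\EE\ip{p,f_{xx}h^2+2f_{xy}h\zeta_t+f_{yy}\zeta_t^2}\\
&\quad+\EE\int_0^t\ip{\pi_s,g_{xx}h^2+2g_{xy}h\zeta_s+g_{yy}\zeta_s^2}\,ds.
\end{align*}
Set $G^t=\EE[f_{xx}p+\int_0^tg_{xx}\pi_s\,ds]$. The second formula gives \eqref{G2}. Differentiate the first formula in $\xi$. The terms containing $\pa x$ add up to $G^t\pa x$. The other terms are bounded as in \eqref{G3}, because $\EE\|\pa Y_s\|_\infty\le C(1+\|x\|_\infty)$ by \eqref{Ymom}.

The constants do not depend on $t$. Let $t\to\infty$ along a sequence for which $G^t$ converges weakly-$*$ in $L^\infty$. By Lemma \ref{cor}, all three inequalities pass to the limit.
\end{proof}

\subsection{Derivatives of the averaged flow}

We may mollify $\Psi$ and replace $\phi(u)$ by $\phi(\chi*u)$, where $\chi$ is a mollifier. This preserves \eqref{obs} up to a factor $2$. So we assume that $\Psi$ and the functions $D\phi(u)$ are smooth. For a fixed path of $W=W^1$, define
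\[
\cJ(t,x)=\phi(S_{t,T}x)+\int_t^T\!\!\int_\TT\Psi(S_{t,s}x)\,d\xi\,ds.
\]
For $\nu>0$, the implicit function theorem applied to the mild equation shows that $\cJ(t,\cdot)$ is $C^2$ on $E$. Its derivatives are locally bounded, and are continuous in $(t,x)$ when applied to fixed directions.

\begin{proposition}\label{hess}
Let $\nu\in(0,1]$, $t\le T$, and let $x$ be smooth. Then $D\cJ(t,x)$ is a smooth function, and
\begin{gather}
\|D\cJ(t,x)\|_{W^{1,\infty}}+\nu(T-t)^{1/2}\|\pa^2D\cJ(t,x)\|_2\le e^{C(\Lambda_0+[x])},\label{H1}\\
|D^2\cJ(t,x)(h,k)|\le e^{C(\Lambda_0+[x])}\|h\|_2\|k\|_2.\label{H2}
\end{gather}
The constant $C$ does not depend on $\nu$, $t$ or $x$.
\end{proposition}

\begin{proof}
Let $v_s=S_{t,s}x$. By \eqref{osl}, we can choose $K=C(\Lambda_0+[x])$ so that $\Lambda_0$, $\|v\|_\infty$, $\pa v$ and $\pa(v-W)$ are all at most $K$ on $[t,T]$. Put
\[
\cL u=\pa_su+a'(v)\pa u+\nu\pa^2u,\qquad \cL^\dagger u=\pa_su+\pa(a'(v)u)-\nu\pa^2u,
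\]
so that
\begin{equation}\label{dual}
\frac d{ds}\ip{u_1,u_2}=\ip{\cL u_1,u_2}+\ip{u_1,\cL^\dagger u_2}.
\end{equation}
By density and polarization, we may take $h=k$ smooth. The variations $w_s=DS_{t,s}(x)h$ and $z_s=D^2S_{t,s}(x)(h,h)$ solve
\[
\cL^\dagger w=D\bar f(v)w,\qquad
\cL^\dagger z=D\bar f(v)z-\pa(a''(v)w^2)+D^2\bar f(v)(w,w),
\]
with $w_t=h$ and $z_t=0$. Let $p$ solve the adjoint equation
\begin{equation}\label{adj}
-\cL p=D\bar f(v)^*p+\Psi'(v),\qquad p_T=D\phi(v_T),
\end{equation}
and put $P=\pa p$. By \eqref{dual}, $D\cJ(t,x)=p_t$ and
\begin{equation}\label{rep}
\begin{gathered}
D^2\cJ(t,x)(h,h)=D^2\phi(v_T)(w_T,w_T)+\int_t^Tj_s\,ds,\\
j=\ip{a''(v)P+\Psi''(v),w^2}+\ip{p,D^2\bar f(v)(w,w)}.
\end{gathered}
\end{equation}

\emph{Step 1: the adjoint state.}
The operator $D\bar f(v)^*$ is bounded on $L^\infty$, so the maximum principle gives $\|p\|_\infty\le CK$. At each time let $G$ be given by Lemma \ref{struct} for the pair $(v,p)$, and put
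\[
H=a''(v)P+\Psi''(v)+G.
\]
Differentiating \eqref{adj} and using \eqref{G3} gives the first of the following bounds, and \eqref{G2} gives the second:
\begin{equation}\label{key}
|\cL P+H\,\pa v|\le C(|P|+K^2),\qquad |j-\ip{H,w^2}|\le CK\|w\|_1^2.
\end{equation}
We have $|\Psi''(v)+G|\le CK$ and $a''\ge c_0$. So for large $C_2$, on the open set $\{|P|>C_2K\}$, the function $H$ has the sign of $P$ and $|H|\le C|P|$. Since $\pa v\le K$,
\[
-\cL|P|\le CK|P|+CK^2\quad\text{on }\{|P|>C_2K\}.
\]
This holds almost everywhere on that set, hence everywhere on it by continuity. The maximum principle gives $\|P\|_\infty\le e^{CK}$.

As $\|\pa v\|_1\le2K$, \eqref{key} now gives $\|\cL P\|_1\le e^{CK}$. Apply Lemma \ref{smooth} to $P$ in reversed time, with $r=2$ and $k=-\cL P$. We get $\nu(T-t)^{1/2}\|\pa P_t\|_2\le e^{CK}$, which completes \eqref{H1}.

\emph{Step 2: a weighted estimate for $w$.}
Put $m=2K-\pa(v-W)$. This function is $C^1$ in time, and
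\begin{equation}\label{m}
m\ge K\ge1,\qquad \int_\TT m=2K,\qquad |m+\pa v|\le3K,\qquad |\pa v|\le4m.
\end{equation}
The equation for $v$ gives
\[
\cL^\dagger m=2Ka''(v)\pa v+\pa(a'(v)\pa W)-\nu\pa^3W-\pa\bar f(v).
\]
By \eqref{gradPhi} and \eqref{m}, $|\cL^\dagger m|\le CK|\pa v|+CK^2\le CKm$.

Let $\theta=w/m$ and $\varrho=w^2/m$. The function $(w,m)\mapsto w^2/m$ is homogeneous of degree one. Therefore the terms containing $\pa(a'(v))$ cancel in the chain rule, and
\begin{equation}\label{gre}
\cL^\dagger\varrho=2\theta\,\cL^\dagger w-\theta^2\cL^\dagger m-2\nu m(\pa\theta)^2.
\end{equation}
Put $I=\int_\TT\varrho$. The Cauchy--Schwarz inequality gives $\|w\|_1^2\le2KI$, and $\|\theta\|_1\le\|w\|_1/K$. By \eqref{G1}, the first two terms on the right of \eqref{gre} have $L^1$ norm at most $CKI$. Hence
\[
I'+2\nu\int_\TT m(\pa\theta)^2\le CKI,\qquad I_t\le\|h\|_2^2.
\]
Gronwall's inequality bounds both $I$ and the time integral of the last term of \eqref{gre}. Thus
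\begin{equation}\label{fish}
\sup_{t\le s\le T}\big(I_s+\|w_s\|_1^2\big)+\int_t^T\|\cL^\dagger\varrho\|_1\,ds\le e^{CK}\|h\|_2^2.
\end{equation}

\emph{Step 3: integration by parts.}
By \eqref{key}, \eqref{m} and Step 1,
\[
|Hm-\cL P|\le|H|\,|m+\pa v|+|\cL P+H\pa v|\le e^{CK}.
\]
Since $\ip{H,w^2}=\ip{Hm,\varrho}$, the second bound in \eqref{key} gives $|j-\ip{\cL P,\varrho}|\le e^{CK}I$. By \eqref{dual},
\[
\int_t^T\ip{\cL P,\varrho}\,ds=\ip{P_T,\varrho_T}-\ip{P_t,\varrho_t}-\int_t^T\ip{P,\cL^\dagger\varrho}\,ds.
\]
By Step 1 and \eqref{fish}, this is at most $e^{CK}\|h\|_2^2$ in absolute value. Finally, $|D^2\phi(v_T)(w_T,w_T)|\le C\|w_T\|_1^2$. So \eqref{rep} and \eqref{fish} prove \eqref{H2}.
\end{proof}

\subsection{The expansion of $J(X)$ and proof of Theorem \ref{T2}}

Let $\mathcal G_t$ be generated by the whole path of $W^1$ and by $W^2$ up to time $t$. In this filtration $W^2$ is still a Wiener process, and
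\[
p_t:=D\cJ(t,X_t)
\]
is adapted. We use Lemma \ref{dec} with $F=f$.

\begin{lemma}\label{exp}
If $\nu>0$, $x$ is smooth and $[x]\le R$, then $\sup_t\|p_t\|_\infty\le\Gamma$ and
\[
\Big|J(X)-J(\bar X)-\sqrt\ve\int_0^T\ip{p_t,dM_t}\Big|\le\ve\,\Gamma.
\]
\end{lemma}

\begin{proof}
By \eqref{osl}, the right sides of \eqref{H1} and \eqref{H2} at the point $X_t$ involve a factor at most $e^{C\Lambda}$. This gives the bound on $p$.

Put $n_t=f(X_t,Y_t)-\bar f(X_t)$. The processes $X_{t+\tau}$ and $S_{t,t+\tau}X_t$ have the same additive noise. So, in $E$, as $\tau\downarrow0$ and for smooth $h$,
\[
X_{t+\tau}-S_{t,t+\tau}X_t=\tau n_t+o(\tau),\qquad DS_{t,t+\tau}(X_t)h=h+\tau\mathcal A_th+o(\tau),
\]
where $\mathcal A_th=\nu\pa^2h-\pa(a'(X_t)h)+D\bar f(X_t)h$. Insert these expansions into the flow identity
\[
\cJ(t,x)=\cJ(t+\tau,S_{t,t+\tau}x)+\int_t^{t+\tau}\!\!\int_\TT\Psi(S_{t,s}x)\,d\xi\,ds
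\]
and into its derivative in $x$, at $x=X_t$. We obtain the right derivatives
\begin{align}
\frac d{dt}\cJ(t,X_t)&=\ip{p_t,n_t}-\int_\TT\Psi(X_t),\label{d1}\\
\frac d{dt}\ip{p_t,h}&=D^2\cJ(t,X_t)(n_t,h)-\ip{p_t,\mathcal A_th}-\ip{\Psi'(X_t),h}.\label{d2}
\end{align}
They are continuous in $t$, so they are ordinary derivatives. Integrating \eqref{d1} gives the Alekseev--Gr\"obner formula
\[
J(X)-J(\bar X)=\int_0^T\ip{p_t,n_t}\,dt.
\]

We have $\|n_t\|_2\le\Gamma$ and $\mathcal A_t^*p=\nu\pa^2p+a'(X_t)\pa p+D\bar f(X_t)^*p$. By Proposition \ref{hess}, the right side of \eqref{d2} is at most $\Gamma(T-t)^{-1/2}\|h\|_2$ in absolute value. Hence $p$ is absolutely continuous in $L^2$, with $\|\dot p_t\|_2\le\Gamma(T-t)^{-1/2}$. Now use \eqref{N} and integrate by parts:
\begin{align*}
\int_0^T\ip{p_t,n_t}\,dt={}&\sqrt\ve\Big(\ip{p_T,M_T}-\int_0^T\ip{\dot p_t,M_t}\,dt\Big)\\
&+\ve\Big(\ip{p_T,Z_T}-\int_0^T\ip{\dot p_t,Z_t}\,dt+\int_0^T\ip{p_t,b_t}\,dt\Big).
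\end{align*}
The first bracket is the It\^o integral $\int_0^T\ip{p_t,dM_t}$ in the filtration $\mathcal G$. By Lemma \ref{dec}, the second is bounded by $\Gamma$.
\end{proof}

By \eqref{qv}, the It\^o integral in Lemma \ref{exp} is a square integrable $\mathcal G$-martingale. Its conditional expectation given $W^1$ is therefore zero. Since $J(\bar X)$ is a function of $W^1$, Theorem \ref{T2} follows. \qed

\subsection{Proof of Theorem \ref{T3}}\label{ssclt}

We first extend the derivative of the flow to $\nu=0$ and to data with shocks.

\begin{lemma}\label{grad}
Let $\nu\in[0,1]$, $[x]<\infty$, $s\le t$, and let $\psi$ be smooth. There is a unique Lipschitz function $p^\nu_{s,t}(x,\psi)$ satisfying \eqref{resp}. If $\nu_n\in(0,1]$, $\nu_n\to\nu$, and smooth $x_n$ converge to $x$ in $L^1$ with $\sup_n[x_n]<\infty$, then $p^{\nu_n}_{s,t}(x_n,\psi)\to p^\nu_{s,t}(x,\psi)$ uniformly.
\end{lemma}

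\begin{proof}
Take any such sequence. By Proposition \ref{hess}, the functions $p_n=p^{\nu_n}_{s,t}(x_n,\psi)$ are bounded in $W^{1,\infty}$. For smooth $h$ and $|\tau|\le1$, it also gives
\[
|\ip{S^{\nu_n}_{s,t}(x_n+\tau h)-S^{\nu_n}_{s,t}x_n,\psi}-\tau\ip{p_n,h}|\le N\tau^2,
\]
where $N$ does not depend on $n$ or $\tau$. By Lemma \ref{stab}, every uniform limit point of $p_n$ satisfies this inequality with $(\nu,x)$ in place of $(\nu_n,x_n)$. It therefore satisfies \eqref{resp}, which determines it.
\end{proof}

By Lemma \ref{stab}, for each $\ve$ we may replace $\nu_\ve$ by a nearby positive number, and $x$ by a mollification $x_\ve$, so that $\rho^\ve$ changes by $o(1)$ in probability in $C([0,T];L^1)$. We may also keep $\nu_\ve\to\nu$ and $x_\ve\to x$ in $L^1$. Write $(X^\ve,Y^\ve)$ and $\bar X^\ve$ for the resulting solutions, and $\bar X=\bar X^\nu$ for the solution starting from $x$. By Theorem \ref{T1} and Lemma \ref{stab}, $X^\ve\to\bar X$ in probability in $C([0,T];L^1)$.

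\emph{Step 1: tightness.}
By \eqref{L1}, $\sup_t\|\rho^\ve_t\|_1\le\Gamma$. By \eqref{N},
\[
\rho^\ve_t=M_t+\sqrt\ve\Big(Z_t+\int_0^tb_s\,ds\Big)+\int_0^tB_s\,ds,
\]
where
\[
B=\nu_\ve\pa^2\rho^\ve+\ve^{-1/2}\big[\bar f(X^\ve)-\bar f(\bar X^\ve)-\pa(a(X^\ve)-a(\bar X^\ve))\big].
\]
We have $\sup_s\|B_s\|_{H^{-3}}\le\Gamma$ and $\EE\|M_t-M_s\|_2^4\le C(t-s)^2$. The middle term is at most $\ve^{1/4}\Gamma$ in $C([0,T];L^1)$. So $\rho^\ve$ is asymptotically equicontinuous in $H^{-3}$, in probability. Since $L^1$ embeds compactly in $H^{-\alpha}$, interpolation gives tightness in $C([0,T];H^{-\alpha})$ as $\ve\to0$. By lower semicontinuity of the total variation norm, every limit takes values in the finite signed measures.

\emph{Step 2: reduction to a martingale.}
Fix $t_j,\psi_j$ and put
\[
p^\ve_s=\sum_j1_{\{s\le t_j\}}p^{\nu_\ve}_{s,t_j}(X^\ve_s,\psi_j),\qquad
p_s=\sum_j1_{\{s\le t_j\}}p^\nu_{s,t_j}(\bar X_s,\psi_j).
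\]
Lemma \ref{exp}, with terminal times $t_j$ and linear observables, gives
\begin{equation}\label{lin}
\Big|\sum_j\ip{\rho^\ve_{t_j},\psi_j}-N^\ve_T\Big|\le\sqrt\ve\,\Gamma,\qquad N^\ve_t=\int_0^t\ip{p^\ve_s,dM_s}.
\end{equation}
Fix $s$. The variables $[X^\ve_s]$ are tight by \eqref{osl}. Apply Lemma \ref{grad} on the events $\{[X^\ve_s]\le R'\}$, along subsequences on which $X^\ve_s\to\bar X_s$ almost surely, and let $R'\to\infty$. This shows that $\|p^\ve_s-p_s\|_\infty\to0$ in probability. Since $\|p^\ve_s\|_\infty\le\Gamma$, we get
\begin{equation}\label{pconv}
p^\ve\to p\quad\text{in }L^2(\Omega\times[0,T];L^1).
\end{equation}

\emph{Step 3: the quadratic variation.}
Define
\[
\Theta_{\psi,\psi'}(x,y)=\sum_k\ip{D_y\Phi(x,y)\sigma_{2,k},\psi}\ip{D_y\Phi(x,y)\sigma_{2,k},\psi'}.
\]
Then $\langle N^\ve\rangle_T=\int_0^T\Theta_{p^\ve_s,p^\ve_s}(X^\ve_s,Y^\ve_s)\,ds$, and $|\Theta_{\psi,\psi'}|\le C\|\psi\|_1\|\psi'\|_1$. For fixed bounded $\psi,\psi'$, \eqref{Phi} shows that $\Theta_{\psi,\psi'}$, viewed as a constant function on $\TT$, is admissible. In particular its average $\bar\Theta_{\psi,\psi'}$ is Lipschitz in $L^1$, and extends to $L^1$. Lemma \ref{dec} with $F=\Theta_{\psi,\psi'}$ gives, for each interval $I$,
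\[
\int_I\Theta_{\psi,\psi'}(X^\ve_s,Y^\ve_s)\,ds\to\int_I\bar\Theta_{\psi,\psi'}(\bar X_s)\,ds\quad\text{in probability}.
\]
Approximate $p$ in the norm of \eqref{pconv} by finite sums of terms $\zeta1_I(s)\psi(\xi)$, with $\zeta$ a bounded random variable and $\psi$ smooth. Bilinearity and \eqref{pconv} give
\[
\langle N^\ve\rangle_T\to A:=\int_0^T\bar\Theta_{p_s,p_s}(\bar X_s)\,ds\quad\text{in probability}.
\]

We claim that $\bar\Theta_{\psi,\psi}(x)=\mathcal Q_x(\psi)$. Let $x$ be smooth. By \eqref{poi}, $\int_0^t\ip{f(x,Y^x_s)-\bar f(x),\psi}\,ds$ is a martingale with variance $t\bar\Theta_{\psi,\psi}(x)$, plus a term bounded in $L^2(\Omega)$. Dividing its variance by $t$ and letting $t\to\infty$ proves the claim for smooth $x$. By \eqref{U}, on bounded subsets of $L^\infty$ the covariances defining $\mathcal Q_x$ are $O(e^{-\gamma t})$ and are continuous in $x$ for the $L^1$ norm. So the claim holds for all bounded $x$, and $A$ is the right side of \eqref{var}.

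\emph{Step 4: conclusion.}
The variable $A$ is $\mathcal G_0$-measurable. Stop $N^\ve$ when its quadratic variation reaches $A+1$. This changes $N^\ve_T$ only on an event of vanishing probability. For the stopped martingale,
\[
\EE\big[\exp\big(iN^\ve_T+\tfrac12(\langle N^\ve\rangle_T-A)\big)\,\big|\,W^1\big]=e^{-A/2}.
\]
The integrand is bounded by $e^{1/2}$, and it differs from $e^{iN^\ve_T}$ by $o(1)$ in probability. By \eqref{lin},
\[
\EE\Big[\exp\Big(i\sum_j\ip{\rho^\ve_{t_j},\psi_j}\Big)\,\Big|\,W^1\Big]\to e^{-A/2}\quad\text{in }L^1(\Omega).
\]
Together with Step 1, this proves Theorem \ref{T3}. \qed

\section{Proof of Proposition \ref{opt}}

Here $\bar f=0$, so \eqref{av} is the unforced Burgers equation. We use Fay's classical solution \cite{Fa}. For $\nu>0$, it is given by the Cole--Hopf formula and Jacobi's triple product:
\[
\bar X_t(\xi)=-2\nu\,\pa\log\sum_{j\in\mathbb Z}e^{-\frac{(\xi-j-1/2)^2}{4\nu(1+t)}}=-\sum_{n\ge1}b_n(t)\sin2\pi n\xi,\qquad
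b_n(t)=\frac{4\pi\nu}{\sinh(4\pi^2\nu n(1+t))}.
\]
For $\nu=0$, it is the sawtooth $(\xi-\frac12)/(1+t)$, $0<\xi<1$, with $b_n(t)=1/(\pi n(1+t))$. Let $x^\nu=\bar X_0$. The logarithm of a sum of exponentials of affine functions is convex, so $\pa x^\nu\le1$. Since $x^\nu$ has mean zero, $[x^\nu]\le2$. Also $b_n:=b_n(T)\ge c/n$ whenever $n\nu\le1$.

The process $Y$ is a real Ornstein--Uhlenbeck process. Put $I_t=\int_0^tY_s\,ds$ and $\chi_t=\int_0^tI_s\,ds$. Galilean invariance gives
\begin{equation}\label{gal}
X_t(\xi)=\bar X_t(\xi-\chi_t)+I_t.
\end{equation}
Moreover,
\[
I_T=\sqrt\ve\int_0^T(1-e^{-(T-s)/\ve})\,d\beta_s,\qquad
\chi_T=\sqrt\ve\int_0^T\!\!\int_0^{T-s}(1-e^{-u/\ve})\,du\,d\beta_s.
\]
Both are centered Gaussian variables with variance between $c\ve$ and $C\ve$. The first lower bound follows from $\|X_T-\bar X_T\|_1\ge|I_T|$.

Put $\delta_n=1-\exp(-2\pi^2n^2\EE\chi_T^2)$, so that $\delta_n\ge c\min(n^2\ve,1)$. By \eqref{gal},
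\[
\EE\|X_T-\bar X_T\|_2^2=\EE I_T^2+\sum_nb_n^2\delta_n,\qquad
\EE X_T-\bar X_T=\sum_nb_n\delta_n\sin2\pi n\xi.
\]
In the first sum, each term with $n\le\min(\nu^{-1},\ve^{-1/2})$ is at least $c\ve$. This gives the second lower bound. The third follows from $b_1\delta_1\ge c\ve$. For $\nu=0$,
\[
\EE\ip{X_T-\bar X_T,\psi_\alpha}\ge c\sum_{n\ge\ve^{-1/2}}n^{-2-\alpha}\ge c\,\ve^{(1+\alpha)/2}.
\]
Finally, \eqref{gal} identifies the limit of $\rho^\ve_T$ as $\beta_T-(\int_0^T\beta_s\,ds)\,\pa\bar X_T$. For $\nu=0$ this measure has an atom of mass $(1+T)^{-1}\int_0^T\beta_s\,ds$ at the shock $\xi=0$. \qed

\section{Appendix}

The following estimate expresses parabolic smoothing on the length scale $\nu$.

\begin{lemma}\label{smooth}
Let $\nu\in(0,1]$, $r\in[1,\infty]$ and $T'\le T$. Suppose that $u\in C([0,T'];C^1(\TT))$ solves
\[
\pa_tu-\nu\Delta u=b\cdot\nabla u+h+k,\qquad |b|\le B,\quad B\ge1.
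\]
Put $\tn{h}=\sup_{t\le T'}\nu t^{1/2}\|h_t\|_r$. Then, with $C=C(T,d)$,
\[
\tn{\nabla u}\le C\Big(B\sup_{t\le T'}\|u_t\|_r+\tn h+\|k\|_{L^4(0,T';L^r)}\Big).
\]
If $d=1$ and $r=2$, the last norm may be replaced by $\sup_t\|k_t\|_1$.
\end{lemma}

\begin{proof}
For $\lambda>0$,
\[
u_t=e^{t(\nu\Delta-\lambda)}u_0+\int_0^te^{(t-s)(\nu\Delta-\lambda)}(\lambda u+b\cdot\nabla u+h+k)_s\,ds.
\]
We have $\|\nabla e^{t\nu\Delta}\|_{L^r\to L^r}\le C(\nu t)^{-1/2}$. Splitting the integral at $t/2$ gives
\[
\int_0^t(\nu(t-s))^{-1/2}e^{-\lambda(t-s)}s^{-1/2}\,ds\le C(\nu\lambda t)^{-1/2}.
\]
For the term containing $k$ we use H\"older's inequality in time. Altogether,
\[
\tn{\nabla u}\le C\|u_0\|_r+\frac{C_3}{\sqrt{\nu\lambda}}\Big(\nu\lambda\sup_t\|u_t\|_r+B\tn{\nabla u}+\tn h\Big)+C\|k\|_{L^4(0,T';L^r)}.
\]
Choose $\sqrt{\nu\lambda}=2C_3B$ and absorb the term $\tn{\nabla u}$. For the last assertion, estimate the term containing $k$ by $\|\pa e^{t\nu\Delta}\|_{L^1\to L^2}\le C(\nu t)^{-3/4}$ instead.
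\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} N.N. Bogoliubov, Y.A. Mitropolsky, \emph{Asymptotic Methods in the Theory of Non-linear Oscillations}, Gordon and Breach, 1961.

\bibitem{Bo} A. Boritchev, Sharp estimates for turbulence in white-forced generalised Burgers equation, \emph{Geom. Funct. Anal.} 23 (2013).

\bibitem{BJ} F. Bouchut, F. James, Differentiability with respect to initial data for a scalar conservation law, in \emph{Hyperbolic Problems: Theory, Numerics, Applications}, Birkh\"auser, 1999.

\bibitem{B1} C.-E. Br\'ehier, Strong and weak orders in averaging for SPDEs, \emph{Stochastic Process. Appl.} 122 (2012).

\bibitem{B2} C.-E. Br\'ehier, Orders of convergence in the averaging principle for SPDEs: the case of a stochastically forced slow component, \emph{Stochastic Process. Appl.} 130 (2020).

\bibitem{BG} A. Bressan, G. Guerra, Shift-differentiability of the flow generated by a conservation law, \emph{Discrete Contin. Dynam. Systems} 3 (1997).

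\bibitem{Ce} S. Cerrai, Normal deviations from the averaged motion for some reaction--diffusion equations with fast oscillating perturbation, \emph{J. Math. Pures Appl.} 91 (2009).

\bibitem{CF} S. Cerrai, M. Freidlin, Averaging principle for a class of stochastic reaction--diffusion equations, \emph{Probab. Theory Related Fields} 144 (2009).

\bibitem{CDK} G.-Q. Chen, Q. Ding, K.H. Karlsen, On nonlinear stochastic balance laws, \emph{Arch. Ration. Mech. Anal.} 204 (2012).

\bibitem{DSXZ} Z. Dong, X. Sun, H. Xiao, J. Zhai, Averaging principle for one dimensional stochastic Burgers equation, \emph{J. Differential Equations} 265 (2018); arXiv:1701.05920.

\bibitem{EKMS} W. E, K. Khanin, A. Mazel, Ya. Sinai, Invariant measures for Burgers equation with stochastic forcing, \emph{Ann. of Math.} 151 (2000).

\bibitem{Ev} L.C. Evans, Adjoint and compensated compactness methods for Hamilton--Jacobi PDE, \emph{Arch. Ration. Mech. Anal.} 197 (2010).

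\bibitem{Fa} R.D. Fay, Plane sound waves of finite amplitude, \emph{J. Acoust. Soc. Amer.} 3 (1931).

\bibitem{GS} P. Gao, X. Sun, Optimal convergence order for multi-scale stochastic Burgers equation, arXiv:2204.03283.

\bibitem{Kh} R.Z. Khasminskii, On the principle of averaging the It\^o's stochastic differential equations, \emph{Kybernetika} 4 (1968).

\bibitem{Ki} J.U. Kim, On a stochastic scalar conservation law, \emph{Indiana Univ. Math. J.} 52 (2003).

\bibitem{Kr} S.N. Kruzhkov, First order quasilinear equations in several independent variables, \emph{Math. USSR-Sb.} 10 (1970).

\bibitem{LRSX} W. Liu, M. R\"ockner, X. Sun, Y. Xie, Strong averaging principle for slow-fast stochastic partial differential equations with locally monotone coefficients, arXiv:1907.03260.

\bibitem{MMP} P. Michel, S. Mischler, B. Perthame, General relative entropy inequality: an illustration on growth models, \emph{J. Math. Pures Appl.} 84 (2005).

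\bibitem{PV} E. Pardoux, A.Yu. Veretennikov, On Poisson equation and diffusion approximation 2, \emph{Ann. Probab.} 31 (2003).

\bibitem{RXY} M. R\"ockner, L. Xie, L. Yang, Asymptotic behavior of multiscale stochastic partial differential equations, arXiv:2010.14897.

\bibitem{Ta} E. Tadmor, Local error estimates for discontinuous solutions of nonlinear hyperbolic equations, \emph{SIAM J. Numer. Anal.} 28 (1991).

\bibitem{Ul} S. Ulbrich, A sensitivity and adjoint calculus for discontinuous solutions of hyperbolic conservation laws with source terms, \emph{SIAM J. Control Optim.} 41 (2002).

\bibitem{WR} W. Wang, A.J. Roberts, Average and deviation for slow-fast stochastic partial differential equations, \emph{J. Differential Equations} 253 (2012).

\bibitem{WZ} Z. Wu, R. Zhang, Central limit theorem and moderate deviation principle for stochastic scalar conservation laws, arXiv:2105.11253.

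\end{thebibliography}

\end{document}
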